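\documentclass[pre,aps,amssymb,amsmath,twocolumn]{revtex4}

\begin{document}

\title{Counting statistics beyond the arcsine law: the spatial order of collisions is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of collisions that a symmetric random walk with absorption performs on a half-line has a law that does not depend on the jump distribution. We show that this law is one marginal of a much larger universal object. For a source emitting any number of particles, which can be scattered, absorbed or multiplied, we list all events from left to right and retain only their nature. We prove that the law of the entire list is the same for every symmetric and continuous jump distribution. The proof rests on a change of variables that turns the sum over genealogies into the volume of a polytope. The law is given by an explicit recursion, equivalent to a matrix Hamilton-Jacobi equation that contains neither the kernel nor the position. We derive closed formulae for the joint collision numbers in regions bounded by the source and by absorption or fission sites, and extend the universality to multigroup walks obeying detailed balance.
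\end{abstract}
\maketitle

\section{Introduction}
\label{introduction}

Neutrons in a multiplying medium, photons in a cloud and individuals in a migrating population all move by random flights, each ending in an event where the particle is scattered, removed or reproduced~\cite{harris, pazsit}. A detector registers the number $n_V$ of such collisions inside a region $V$. The distribution of $n_V$ is governed by discrete versions of the Feynman-Kac equation~\cite{kac, zdm, zdm_branching}. These are integral equations, nonlinear in the presence of branching, and their solution generally depends on every detail of the displacement kernel.

The half-line is a well-known exception. The time that Brownian motion spends to the right of its starting point follows L\'evy's arcsine law~\cite{levy}, and Sparre Andersen proved that the discrete counterpart of this law is the same for all symmetric and continuous jump distributions~\cite{sparre, majumdar}. Zoia, Dumonteil and Mazzolo computed the law of $n_V$ for a walker that can be absorbed, and conjectured that it is universal as well~\cite{zdm}. Baxter showed that the ranks of the first and last points of a walk have a universal joint law~\cite{baxter}, a result extended combinatorially by Hobby and Pyke~\cite{hobby}. Later work has dealt with exchangeable jumps~\cite{berger}, persistent walks~\cite{lacroix} and convex hulls in higher dimension~\cite{kvz, tarasov}. On the other hand, the complete ranking of the successive positions of a walk does depend on the kernel, although some special patterns have universal probabilities~\cite{denoncourt}. For branching walks, re-rooting arguments give information on the rank of the source, such as Aldous's uniform law in the scaling limit~\cite{aldous, legall}. We are not aware of a universal law for the joint ranks of an arbitrary number of distinguished events.

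In this paper we obtain such a law. We prove that, for any number of source particles and any offspring distribution, the whole left-to-right sequence of source, scattering, absorption and fission events has a distribution independent of the kernel, and we compute this distribution. Consequently, the collision numbers in all the regions bounded by these events are jointly universal. The laws of Sparre Andersen, of Baxter and of Ref.~\cite{zdm} correspond to a single particle without fission. Universality does not hold genealogy by genealogy. It appears only after summing over genealogies, and the matrix-tree theorem is the tool that performs this sum.

In Sec.~\ref{record} we define the collision record and derive its law. In Sec.~\ref{evolution} we recast the result as an evolution equation for generating functions, and Sec.~\ref{examples} solves this equation in two families of examples. Multigroup walks and anisotropic scattering are treated in Sec.~\ref{multigroup}. The role of the hypotheses is examined in Sec.~\ref{scope}, and Sec.~\ref{conclusions} lists some open questions. Two technical steps are proved in the Appendix.

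\section{The collision record}
\label{record}

Consider a point source at $x=0$ that emits $m\ge 1$ particles. Each particle performs a displacement $\Delta$ and undergoes a collision, from which $k$ particles emerge with probability $p_k$. These then behave independently in the same way. Thus $p_0=p_a$ is the absorption probability, $p_1=p_s$ is the scattering probability, and $k\ge 2$ describes fission. The displacements are independent, with a common law $T$ that is symmetric and has no atoms. For isotropic flights in higher dimension, $x$ is the coordinate along a fixed axis.

We call \emph{events} the source and the collisions. All probabilities below refer to histories with a finite number $n$ of events. Almost every history is finite when $\sum_k kp_k\le 1$ and $p_1<1$. Since $T$ has no atoms, the events occupy distinct points. Reading them from left to right, we write a star for the source and the number $k$ for a collision that releases $k$ particles. The resulting word $w=(w_1,\dots,w_n)$ is the \emph{record} of the history. The number $n_V$ for the positive half-line is the number of letters that follow the star.

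Set $d_i=m$ if $w_i=*$, and $d_i=w_i+1$ otherwise. Our main result is the following.

\emph{The law of the record does not depend on $T$. A word $w$ with $n$ letters, exactly one of which is a star, has probability}
\begin{equation}
P(w)=m!\prod_{i:\,w_i\neq *}\left(w_i!\,p_{w_i}\right)\;[\lambda_1^{d_1}\cdots\lambda_n^{d_n}]\,Z_n .
\label{main}
\end{equation}
\emph{Here the square brackets extract a coefficient, and the polynomials $Z_n(\lambda_1,\dots,\lambda_n)$ are given by $Z_1=1$ and}
\begin{align}
Z_n={}&\frac{1}{2(n-1)}\sum_{j=1}^{n-1}(\lambda_1+\dots+\lambda_j)(\lambda_{j+1}+\dots+\lambda_n)\nonumber\\
&\times Z_j(\lambda_1,\dots,\lambda_j)\,Z_{n-j}(\lambda_{j+1},\dots,\lambda_n).
\label{recursion}
\end{align}
For instance, $Z_2=\lambda_1\lambda_2/2$ and $Z_3=\lambda_1\lambda_2\lambda_3(\lambda_1+2\lambda_2+\lambda_3)/8$. The proof has three steps.

\subsection{The sum over genealogies}

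The genealogy of a history is a tree rooted at the source, in which the children of each vertex are ordered. Its probability is the product of the $p_k$ over its collisions. Label the events $1,\dots,n$ from left to right. A history with record $w$ then defines a tree $\tau$ on $\{1,\dots,n\}$ in which vertex $i$ has degree $d_i$. Conversely, such a tree arises from exactly $m!\prod_{w_i\ne *}w_i!$ labelled genealogies, one for each way of ordering the children of every vertex.

Let $\Pi(\tau)$ be the probability that $x_1<\dots<x_n$ when the differences of positions along the edges of $\tau$ are independent with law $T$. By the symmetry of $T$, it does not depend on the choice of the root. Summing over genealogies gives Eq.~\eqref{main}, with $Z_n$ defined as
\begin{equation}
Z_n=\sum_{\tau}\Pi(\tau)\prod_{\{i,j\}\in\tau}\lambda_i\lambda_j ,
\label{tree_sum}
\end{equation}
where $\tau$ runs over all trees on $\{1,\dots,n\}$. Indeed, the exponent of $\lambda_i$ in each term is the degree of $i$. It remains to show that Eq.~\eqref{tree_sum} is independent of $T$ and satisfies Eq.~\eqref{recursion}.

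\subsection{A change of variables}
\label{change}

We work in a more general setting, which will be needed in Sec.~\ref{multigroup}. Take $n\ge2$ and weights $a_{ij}=a_{ji}\ge 0$ such that the pairs with $a_{ij}>0$ form a connected graph. To each ordered pair attach a continuous and positive density $T_{ij}$, with $T_{ji}(\Delta)=T_{ij}(-\Delta)$. The corresponding distribution functions obey $\Phi_{ij}(\Delta)+\Phi_{ji}(-\Delta)=1$.

Only differences of positions matter, so we set $x_n=0$. Let ${\rm Prob}_\tau$ be the law under which the differences $x_j-x_i$ along the edges of $\tau$ are independent with densities $T_{ij}$. These differences are related to $x_1,\dots,x_{n-1}$ by a linear map of determinant $\pm1$. The density of the positions is therefore $\prod_{\{i,j\}\in\tau}T_{ij}(x_j-x_i)$.

We now introduce the smoothed ranks
\begin{equation}
r_j=\sum_{i\neq j}a_{ij}\,\Phi_{ij}(x_j-x_i).
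\label{ranks}
\end{equation}
Each pair shares its weight $a_{ij}$ between $r_i$ and $r_j$. Hence ${\mathbf r}=(r_1,\dots,r_n)$ belongs to the polytope
\begin{equation}
K=\sum_{i<j}a_{ij}\,[{\mathbf e}_i,{\mathbf e}_j],
\label{zonotope}
\end{equation}
a Minkowski sum of segments joining unit coordinate vectors. This polytope does not depend on the $T_{ij}$. It lies in a hyperplane $\sum_j r_j={\rm const}$, on which we use $r_1,\dots,r_{n-1}$ as coordinates and measure volumes accordingly.

The numbers $c_{ij}=a_{ij}T_{ij}(x_j-x_i)$ are symmetric in $i$ and $j$, and
\begin{equation}
\frac{\partial r_j}{\partial x_i}=-c_{ij}\quad(i\neq j),\qquad
\frac{\partial r_j}{\partial x_j}=\sum_{i\neq j}c_{ij}.
\label{jacobian}
\end{equation}
The Jacobian matrix is thus the Laplacian of the graph with weights $c_{ij}$, with the last row and column removed. Kirchhoff's matrix-tree theorem~\cite{stanley} states that the determinant of such a matrix is the sum over spanning trees of the product of the edge weights:
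\begin{equation}
\det\left(\frac{\partial r_j}{\partial x_i}\right)_{i,j<n}=\sum_\tau\prod_{\{i,j\}\in\tau}a_{ij}T_{ij}(x_j-x_i).
\label{kirchhoff}
\end{equation}
In the Appendix we prove that ${\mathbf x}\mapsto{\mathbf r}$ is a diffeomorphism from ${\mathbb R}^{n-1}$ onto the interior of $K$. Integrating Eq.~\eqref{kirchhoff} over the preimage of a Borel set $B$ then yields
\begin{equation}
\sum_\tau{\rm Prob}_\tau({\mathbf r}\in B)\prod_{\{i,j\}\in\tau}a_{ij}={\rm Vol}(K\cap B).
\label{uniform}
\end{equation}
In words, if the tree is drawn with probability proportional to the product of its weights, then ${\mathbf r}$ is uniformly distributed on $K$, whatever the kernels. For $n=2$ this is the familiar fact that $\Phi(\Delta)$ is uniform. For $B=K$ it is the classical expression of the volume of $K$ as a sum over trees~\cite{postnikov}. The map~\eqref{ranks} is known in the theory of paired comparisons, where it gives the expected scores of players with strengths $x_j$~\cite{zermelo, noether}.

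Suppose now that $T$ has a continuous and positive density, with distribution function $\Phi$, and take $T_{ij}=T$ and $a_{ij}=\lambda_i\lambda_j$, with all $\lambda_i>0$. Since $\Phi(0)=1/2$, Eq.~\eqref{ranks} becomes
\begin{equation}
\frac{r_j}{\lambda_j}+\frac{\lambda_j}{2}=G(x_j),\qquad
G(x)=\sum_{i=1}^n\lambda_i\Phi(x-x_i).
\label{monotone}
\end{equation}
For a given configuration, $G$ is strictly increasing and is the same function for every $j$. The positions are therefore in the same order as the numbers $r_j/\lambda_j+\lambda_j/2$, just as players are ranked by their scores. Equations~\eqref{tree_sum} and~\eqref{uniform} give
\begin{equation}
Z_n={\rm Vol}\left\{{\mathbf r}\in K:\ \frac{r_1}{\lambda_1}+\frac{\lambda_1}{2}<\dots<\frac{r_n}{\lambda_n}+\frac{\lambda_n}{2}\right\}.
\label{volume}
\end{equation}
The kernel has disappeared from the right-hand side. As this holds for all positive $\lambda_i$, every coefficient of the polynomial $Z_n$ is independent of $T$. The restriction to continuous and positive densities is removed in the Appendix.

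\subsection{Evaluation of the sum}
\label{evaluation}

We can now compute $Z_n$ with any kernel. Following a standard device~\cite{tarasov}, we choose widely separated jump lengths. Let $|\Delta|=\Lambda^{\xi}$, with $\xi$ uniform on $[0,1]$. As $\Lambda\to\infty$, with probability tending to one any two of the $n-1$ lengths differ by a factor larger than $n$. Each length then exceeds the sum of all the smaller ones.

In this regime, removing the longest edge splits the tree into two subtrees, one of which lies entirely to the left of the other. The same holds inside each subtree. The longest edge is uniformly distributed, its sign is fair, and the signs and the rankings of the lengths inside the two subtrees are independent of these choices and of each other. Hence the limit $\Pi_\infty$ of $\Pi$ satisfies
\begin{equation}
\Pi_\infty(\tau)=\frac{1}{2(n-1)}\sum_{e}\Pi_\infty(\tau')\,\Pi_\infty(\tau'').
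\label{cutting}
\end{equation}
The sum is over the edges $e$ whose removal leaves a tree $\tau'$ on $\{1,\dots,j\}$ and a tree $\tau''$ on $\{j+1,\dots,n\}$ for some $j$, and $\Pi_\infty=1$ for a single vertex.

Insert Eq.~\eqref{cutting} into Eq.~\eqref{tree_sum}. For given $j$, $\tau'$ and $\tau''$, the edge $e$ can join any vertex of $\tau'$ to any vertex of $\tau''$, which produces the factor $(\lambda_1+\dots+\lambda_j)(\lambda_{j+1}+\dots+\lambda_n)$. This is Eq.~\eqref{recursion}, and the proof is complete.

The offspring probabilities entered only through the prefactor of Eq.~\eqref{main}. The result therefore also covers two different media meeting at the source: it suffices to use the $p_k$ of the left medium for the letters before the star, and those of the right medium for the letters after it.

\section{Evolution equation}
\label{evolution}

To count collisions, it is convenient to trade the variables $\lambda_i$ for derivatives. For functions $f^{(1)},\dots,f^{(n)}$ of an auxiliary variable $\varphi$, define
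\begin{equation}
\langle f^{(1)},\dots,f^{(n)}\rangle=Z_n(\partial_{\varphi_1},\dots,\partial_{\varphi_n})\prod_{i=1}^n f^{(i)}(\varphi_i),
\label{bracket}
\end{equation}
where all the $\varphi_i$ are set equal to $\varphi$ at the end. Associate to the letters the monomials
\begin{equation}
f_*=\varphi^m,\qquad f_k=\frac{p_k\,\varphi^{k+1}}{k+1}.
\end{equation}
Equation~\eqref{main} then says that $P(w)$ is the value of $\langle f_{w_1},\dots,f_{w_n}\rangle$ at $\varphi=0$. A sum of consecutive $\lambda_i$ acts as a total derivative, which we denote by a prime, so that Eq.~\eqref{recursion} reads
\begin{align}
&(n-1)\langle f^{(1)},\dots,f^{(n)}\rangle\nonumber\\
&\quad=\frac12\sum_{j=1}^{n-1}\langle f^{(1)},\dots,f^{(j)}\rangle'\,\langle f^{(j+1)},\dots,f^{(n)}\rangle' .
\label{bracket_recursion}
\end{align}

Now choose $l$ functions $h_1,\dots,h_l$, the \emph{markers}, and $l+1$ functions $U_0,\dots,U_l$, one for each region. For $0\le i\le j\le l$, let
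\begin{align}
Q_{ij}(t,\varphi)=\sum t^{n-1}\langle &U_i,\dots,U_i,h_{i+1},U_{i+1},\dots,U_{i+1},\nonumber\\
&\dots,h_j,U_j,\dots,U_j\rangle .
\label{Q_def}
\end{align}
The sum is over the numbers of copies of $U_i,\dots,U_j$, which may be zero, and $n\ge1$ is the total number of entries.

The meaning of $Q_{0l}$ is as follows. Take one marker equal to $f_*$ and the others among the $f_k$, and let $U_i=\sum_k u_{ik}f_k$, with $|u_{ik}|\le 1$. Mark in a history the source and $l-1$ collisions, of the kinds and in the order prescribed by the markers. They cut the line into $l+1$ regions. Let $n_{ik}$ be the number of unmarked collisions of kind $k$ in region $i$. By multilinearity, $Q_{0l}(t,0)$ is the average of $t^{n-1}\prod_{i,k}u_{ik}^{n_{ik}}$, summed over all possible markings. When the marking is unique, this is a joint probability generating function.

Cutting a word of Eq.~\eqref{Q_def} inside a region, or at one of its ends, leaves two words of the same form. Regard $Q$ as an upper triangular matrix. Equation~\eqref{bracket_recursion} is then equivalent to
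\begin{equation}
\frac{\partial Q}{\partial t}=\frac12\left(\frac{\partial Q}{\partial\varphi}\right)^2,
\label{HJ}
\end{equation}
where the square is a matrix product. At $t=0$ we have $Q_{ii}=U_i$ and $Q_{i-1,i}=h_i$, and all other entries vanish. We understand Eq.~\eqref{HJ} in the sense of formal power series in $t$. Its solution is unique, since each coefficient is determined by the preceding ones.

For regions bounded by events, Eq.~\eqref{HJ} replaces the Feynman-Kac integral equation. Scalar Hamilton-Jacobi equations are known to generate sums over trees~\cite{brydges}. Here the matrix structure keeps track of the spatial order of the vertices.

\section{Joint collision numbers: worked examples}
\label{examples}

\subsection{A burst of particles with absorption}

Let $p_a+p_s=1$, with $p_a>0$. A history contains exactly $m$ absorptions. We mark all of them together with the source, and count the scatterings in the resulting $m+2$ regions. Thus $U_i=y_i\varphi^2/2$, with $y_i=p_su_i$. Consider the histories in which all absorptions occur to the right of the source, so that $h_1=\varphi^m$ and $h_2=\dots=h_{m+1}=p_a\varphi$.

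Set $R_i(t)=(1-ty_i)^{-1/2}$. Substitution into Eq.~\eqref{HJ} shows that
\begin{align}
&Q_{ii}=\tfrac12 y_iR_i^2\varphi^2,\qquad Q_{01}=(R_0R_1\varphi)^m,\nonumber\\
&Q_{i,i+1}=p_aR_iR_{i+1}\varphi\qquad(i\ge1).
\end{align}
It also shows, by induction on $j-i$, that $Q_{ij}$ is independent of $\varphi$ when $i\ge1$ and $j\ge i+2$. For $1\le j\le m$, the first row of Eq.~\eqref{HJ} therefore reduces to
\begin{align}
\partial_tQ_{0,j+1}={}&\tfrac12\left(Q_{00}'+Q_{j+1,j+1}'\right)Q_{0,j+1}'\nonumber\\
&+\tfrac12\,Q_{0j}'\,Q_{j,j+1}' .
\end{align}
The solution is $Q_{0,j+1}=b_j(t)(R_0R_{j+1}\varphi)^{m-j}$, where $b_0=1$ and, for $j\geq1$, $b_j(0)=0$ and
\begin{equation}
\frac{db_j}{dt}=\frac{p_a}{2}(m-j+1)\,R_0R_j^{m-j+2}R_{j+1}^{j+1-m}\,b_{j-1}.
\end{equation}
The joint generating function of the $m+2$ collision numbers is $b_m(1)$, namely,
\begin{align}
&m!\left(\frac{p_a}{2}\right)^m\int_{0<t_1<\dots<t_m<1}dt_1\cdots dt_m\nonumber\\
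&\qquad\times\prod_{j=1}^m R_0(t_j)\,R_j(t_j)^{m-j+2}\,R_{j+1}(t_j)^{j+1-m}.
\label{burst}
\end{align}
When all $u_i=1$ this equals $2^{-m}$, as it should. If some absorptions lie to the left of the source, the same calculation gives a sum of such integrals, one for each order in which the absorption sites can be added outward on the two sides.

The known laws follow from the case $m=1$. Write $q_j=\binom{2j}{j}4^{-j}$. Expanding Eq.~\eqref{burst}, the probability of an absorption on the right, with $n_0$, $n_1$ and $n_2$ scatterings in the three regions, is
\begin{equation}
p_ap_s^{N-1}\,\frac{q_{n_0}q_{n_2}}{2N},\qquad N=n_0+n_1+n_2+1.
\label{baxter_law}
\end{equation}
Apart from the lifetime factor $p_ap_s^{N-1}$, this is Baxter's law~\cite{baxter, hobby}. Adding the mirror image and using $\sum_{i<j}q_i=2jq_j$, one finds that $n_V$ hits on the positive half-line out of $N$ have probability $q_{n_V}q_{N-n_V}$, which is the discrete arcsine law. For a walker observed up to its $L$-th collision, we obtain
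\begin{align}
P_L(n_V)=q_{n_V}\Big[&p_a\sum_{N=\max(1,n_V)}^{L-1}p_s^{N-1}q_{N-n_V}\nonumber\\
&+p_s^{L-1}q_{L-n_V}\Big]
\end{align}
for every symmetric and continuous kernel, as conjectured in Ref.~\cite{zdm}. This last formula needs only Sparre Andersen's theorem and a conditioning on the lifetime.

\subsection{Two boundaries with fission}

For an arbitrary offspring distribution, Eq.~\eqref{HJ} can be solved by a single quadrature when there are two markers. Typically these are the source and a tagged absorption or fission. The diagonal entries obey a scalar equation, whose solution is
\begin{equation}
Q_{ii}=U_i(\eta_i)-\frac{(\eta_i-\varphi)^2}{2t},\qquad \eta_i=\varphi+tU_i'(\eta_i).
\label{diagonal}
\end{equation}
Indeed, $Q_{ii}'=(\eta_i-\varphi)/t$ and $\partial_tQ_{ii}=(\eta_i-\varphi)^2/(2t^2)$.

Introduce the first-order operators
\begin{equation}
{\cal D}_{ij}=\partial_t-\tfrac12\left(Q_{ii}'+Q_{jj}'\right)\partial_\varphi ,
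\end{equation}
and let $\psi_{ij}$ be the solution of ${\cal D}_{ij}\psi_{ij}=0$ that equals $\varphi$ at $t=0$. The solution with initial value $h$ is then $h(\psi_{ij})$. In particular, $Q_{01}=h_1(\psi_{01})$ and $Q_{12}=h_2(\psi_{12})$. The diagonal equations imply ${\cal D}_{ij}(Q_{ii}-Q_{jj})=0$, whence
\begin{equation}
U_i(\psi_{ij})-U_j(\psi_{ij})=Q_{ii}-Q_{jj}.
\label{invariant}
\end{equation}
This conservation law is akin to the quadratic invariant used in Ref.~\cite{frisch} for a single walker. It determines $\psi_{ij}$ when $U_i'(\varphi)\ne U_j'(\varphi)$. When $U_i=U_j$, one has $\psi_{ij}=\eta_i$.

The remaining entry satisfies
\begin{equation}
{\cal D}_{02}Q_{02}=\tfrac12\,Q_{01}'Q_{12}',\qquad Q_{02}|_{t=0}=0.
\label{corner}
\end{equation}
Let $\alpha=U_0-U_1$ and $\beta=U_1-U_2$, and assume $\alpha'(\varphi)\beta'(\varphi)\neq0$. At $\varphi=0$ this holds for generic counting variables as soon as $p_0>0$, and other values follow by continuity. Define $H_1=h_1\circ\alpha^{-1}$ and $H_2=h_2\circ\beta^{-1}$ by local inversion, and set
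\begin{equation}
X=Q_{00}-Q_{11},\qquad Y=Q_{11}-Q_{22}.
\end{equation}
By Eq.~\eqref{invariant}, $Q_{01}=H_1(X)$ and $Q_{12}=H_2(Y)$. Moreover, ${\cal D}_{02}(X+Y)=0$, and
\begin{equation}
{\cal D}_{02}X=\tfrac12\left(Q_{11}'-Q_{22}'\right)X'=\tfrac12X'Y' .
\end{equation}
The right-hand side of Eq.~\eqref{corner} is thus $H_1'(X)H_2'(Y)\,{\cal D}_{02}X$, where $H_1'$ and $H_2'$ are derivatives with respect to their arguments. It follows that
\begin{equation}
Q_{02}=\int_{\alpha(\psi_{02})}^{X}H_1'(s)\,H_2'(X+Y-s)\,ds .
\label{two_boundaries}
\end{equation}
To verify this, note that ${\cal D}_{02}$ annihilates both $X+Y$ and the lower limit, and that the two limits coincide at $t=0$. Equation~\eqref{two_boundaries} gives the joint statistics of the collisions of every kind in the three regions. When $U_0=U_2$ we have $\beta=-\alpha$ and $X+Y=0$, and the substitution $s=\alpha(z)$ leads to
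\begin{equation}
Q_{02}=\int_{\eta_0}^{\psi_{01}}\frac{h_1'(z)\,h_2'(z)}{U_1'(z)-U_0'(z)}\,dz .
\label{slab}
\end{equation}

As an application, we ask for the probability $E_k$ that a history is finite, has no collision to the left of the source, and has a rightmost collision releasing $k$ particles. Assume $p_0>0$, and let $g(z)=\sum_kp_kz^k$ and $U(z)=\int_0^z g(s)ds$. We take $U_0=U_2=0$, $U_1=U$, $h_1=f_*$, $h_2=f_k$ and $\varphi=0$.

With this choice, $Q_{02}$, $\psi_{01}$ and $\eta_1$ are power series in $t$ whose coefficients are probabilities of disjoint events. The series $\eta_1$ counts the finite histories of one source particle, and $\psi_{01}$ counts those with no collision on the left. Since $g>0$ on $[0,1]$, Eqs.~\eqref{diagonal}, \eqref{invariant} and~\eqref{slab} extend analytically along $0\le t<1$, and by continuity to $t=1$. We obtain
\begin{equation}
E_k=m\,p_k\int_0^{\psi}\frac{z^{m+k-1}}{g(z)}\,dz,\qquad U(\psi)=U(\eta)-\frac{\eta^2}{2},
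\label{extreme}
\end{equation}
where $\eta$ is the extinction probability of one particle, and $\psi$ is the unique root in $[0,1]$. For critical binary fission, $p_0=p_2=1/2$, and $m=1$, this gives $E_0=\arctan\psi$ with $\psi^3+3\psi=1$. The value is the same for Gaussian jumps, exponential flights and L\'evy flights.

\section{Multigroup walks and anisotropic scattering}
\label{multigroup}

Let the events now belong to finitely many groups $c$, the group of the source being fixed. A particle leaving an event of group $c$ has its next collision in group $c'$ with probability $M_{cc'}$, after a displacement with atomless law $T_{cc'}$. That collision releases $k$ particles with probability $p_k^{(c')}$. We assume detailed balance,
\begin{equation}
\pi_cM_{cc'}=\pi_{c'}M_{c'c},\qquad T_{cc'}(\Delta)=T_{c'c}(-\Delta),
\label{balance}
\end{equation}
for some positive numbers $\pi_c$. The kernels between different groups need not be symmetric. The record of a group is obtained by reading only the events of that group from left to right. We claim that \emph{the joint law of the records of all the groups does not depend on the kernels $T_{cc'}$.}

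To prove this, fix the records. Label the events group after group, and from left to right within each group. This fixes the group $c_i$ and the degree $d_i$ of every label. By Eq.~\eqref{balance}, $\omega_{cc'}=M_{cc'}/\pi_{c'}$ is symmetric. The probability of a genealogy is a product of one factor $\omega_{c_ic_j}$ per edge and one factor $\pi_cp_k^{(c)}$ per collision. Up to a prefactor that does not involve the kernels, the probability of the given records is therefore the coefficient of $\lambda_1^{d_1}\cdots\lambda_n^{d_n}$ in
\begin{equation}
\sum_\tau{\rm Prob}_\tau({\cal O})\prod_{\{i,j\}\in\tau}a_{ij},\qquad a_{ij}=\lambda_i\lambda_j\omega_{c_ic_j}.
\label{group_sum}
\end{equation}
Here $T_{ij}=T_{c_ic_j}$, and ${\cal O}$ is the event that the positions increase with the labels within each group.

If the graph of positive weights is disconnected, the sum vanishes. Otherwise, for continuous and positive densities, and for every label $j$ of group $c$, Eq.~\eqref{ranks} gives
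\begin{equation}
\frac{r_j}{\lambda_j}+\frac{\lambda_j\omega_{cc}}{2}=\sum_{i=1}^n\lambda_i\,\omega_{c_ic}\,\Phi_{c_ic}(x_j-x_i).
\end{equation}
The right-hand side is the value at $x_j$ of a strictly increasing function that is common to the whole group. Hence ${\cal O}$ is described by linear inequalities on ${\mathbf r}$ that do not involve the kernels. By Eq.~\eqref{uniform}, the sum~\eqref{group_sum} is a volume independent of the $T_{cc'}$. General atomless laws are covered in the Appendix.

An example is transport in a rod with anisotropic source and scattering. The source emits all its particles in one direction, and the flight lengths have any atomless law. At a collision, a particle continues forward with probability $p_f<1$. Otherwise it is replaced by a random number $k\geq 0$ of particles moving backward. If we disregard the forward scatterings, the events fall into two groups according to their direction of emission. The groups alternate along each lineage, and the two kernels are one-sided mirror images of each other, so that Eq.~\eqref{balance} holds. The joint law of the two records depends neither on the flight-length law nor on $p_f$. This may be compared with the universal survival probability of a single persistent walker~\cite{lacroix}.

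\section{Role of the hypotheses}
\label{scope}

Independence of the displacements can be relaxed. Take a mixture $T=\sum_{e=1}^{n-1}s_eT_e$ of symmetric atomless laws. The sum~\eqref{tree_sum} is homogeneous of degree $n-1$ in the $s_e$, so it equals $Z_n(\sum_es_e)^{n-1}$. Comparing the coefficients of $s_1\cdots s_{n-1}$ shows that the sum is still $Z_n$ when the laws $T_e$ are assigned to the edges by a uniform random permutation. Now let $T_e$ concentrate on $\pm\ell_e$, and average over the lengths $\ell_e$. It follows that Eq.~\eqref{main} holds whenever, given the genealogy, the displacements have a joint law that depends only on $n$, is invariant under permutations and changes of sign, and produces no ties.

Symmetry, in contrast, is necessary. Let $m=1$, $p_0>0$ and $p_k>0$ for infinitely many $k$, and let $T$ be any atomless law, with distribution function $\Phi$. Consider the histories in which the first collision, at $\Delta$, releases $k$ particles that are all absorbed at their first collision. They can be recognized from their records. Given $\Delta$, the number of absorptions to the left of the source is binomial, with parameters $k$ and $\Phi(-\Delta)$. The law of the record thus determines all the moments of $\Phi(-\Delta)$. If Eq.~\eqref{main} holds, these moments are the same as for a symmetric kernel, so $\Phi(-\Delta)$ is uniform on $[0,1]$. Then $-\Delta$ has distribution function $\Phi$, which means that $T$ is symmetric. For such offspring distributions, Eq.~\eqref{main} holds if and only if $T$ is symmetric.

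Finally, the chronology of the collisions cannot be added to the record. Take one particle absorbed at its third collision, with successive positions $x_1,x_2,x_3$. The record $(*,0,1,1)$ arises from the two orderings $0<x_3<x_2<x_1$ and $0<x_3<x_1<x_2$. Their conditional probabilities are $\theta/8$ and $(1/2-\theta)/8$, where $\theta$ is the probability that $|\Delta_1|>|\Delta_2|+|\Delta_3|$. One has $\theta=1/4$ for exponential jumps and $\theta=1/6$ for uniform jumps. Only the sum, $1/16$, is universal, in agreement with Eq.~\eqref{baxter_law}.

\section{Conclusions}
\label{conclusions}

We have shown that the kernel independence of the arcsine law extends to the complete spatial order of the events of a random walk with scattering, absorption and fission. The underlying reason is that, once the genealogies are summed, the smoothed ranks are uniformly distributed on a polytope that does not depend on the kernel. The law of the order is given by Eqs.~\eqref{main} and~\eqref{recursion}, and the joint collision numbers in regions bounded by events follow from Eq.~\eqref{HJ}.

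Several problems remain open. Our argument does not cover general anisotropic scattering in higher dimension, nor branching histories stopped at a fixed generation. It would also be interesting to determine the behavior of the record for large critical histories, and to decide whether a random labelled tree has a universal spatial order only when its probability is a function of its degrees.

\appendix

\section{Range of the smoothed ranks and general kernels}

We first prove that the map~\eqref{ranks} is a diffeomorphism from ${\mathbb R}^{n-1}$ onto the interior of $K$. By Eq.~\eqref{jacobian}, its Jacobian matrix $J$ satisfies
\begin{equation}
{\mathbf v}\cdot J{\mathbf v}=\sum_{i<j}c_{ij}(v_i-v_j)^2,\qquad v_n=0.
\end{equation}
The graph is connected and the densities are positive, so $J$ is positive definite. Integrating along a segment gives $({\mathbf x}-{\mathbf y})\cdot[{\mathbf r}({\mathbf x})-{\mathbf r}({\mathbf y})]>0$ for ${\mathbf x}\ne{\mathbf y}$, and the map is injective. By the inverse function theorem, it is a diffeomorphism onto an open set, which must lie in the interior of $K$.

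This interior is convex, hence connected, so it suffices to show that the image is relatively closed in it. Take a sequence of configurations whose images converge to an interior point ${\mathbf r}^*$. If the sequence is bounded, a limit point is a preimage of ${\mathbf r}^*$.

Suppose instead that it is unbounded. Pass to a subsequence along which every $x_i$ has a limit in $[-\infty,+\infty]$, not all these limits being finite. Let $I$ be the set of labels with limit $+\infty$ if there are any, and otherwise the set of labels with a finite limit. Since $x_n=0$, the set $I$ is nonempty and proper. Moreover, $x_j-x_i\to+\infty$ whenever $j\in I$ and $i\notin I$. Hence
\begin{equation}
\sum_{j\in I}r_j^*=\sum_{\{i,j\}\subset I}a_{ij}+\sum_{j\in I,\ i\notin I}a_{ij}.
\end{equation}
By Eq.~\eqref{zonotope}, this is the maximum of the linear form $\sum_{j\in I}r_j$ on $K$. The form is not constant on $K$, because some edge of positive weight joins $I$ to its complement. Thus ${\mathbf r}^*$ lies on the boundary of $K$, a contradiction.

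We now remove the assumption that the kernels have continuous and positive densities. Given atomless laws, add to every displacement an independent centered Gaussian variable of variance $\epsilon^2$. The new laws have continuous and positive densities, and retain the symmetry of $T$, or the second relation in Eq.~\eqref{balance}. On a fixed tree, the positions converge as $\epsilon\to0$ to the unperturbed ones. The latter are almost surely distinct, since each difference $x_j-x_i$ is a sum of independent atomless variables. The probability of every ordering therefore converges. The finite sums~\eqref{tree_sum} and~\eqref{group_sum} do not depend on $\epsilon>0$ or on the kernels, and so they keep the same values at $\epsilon=0$.

\begin{thebibliography}{99}
\bibitem{harris} T.~E.~Harris, {\em The theory of branching processes} (Springer, Berlin, 1963).
\bibitem{pazsit} I.~P\'azsit and L.~P\'al, {\em Neutron fluctuations} (Elsevier, Oxford, 2008).
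\bibitem{kac} M.~Kac, Trans.~Amer.~Math.~Soc.~{\bf 65}, 1 (1949).
\bibitem{zdm} A.~Zoia, E.~Dumonteil, and A.~Mazzolo, {\em Counting statistics: a Feynman-Kac perspective}, Phys.~Rev.~E {\bf 85}, 011132 (2012), arXiv:1112.3368.
\bibitem{zdm_branching} A.~Zoia, E.~Dumonteil, and A.~Mazzolo, {\em Discrete Feynman-Kac formulas for branching random walks}, arXiv:1202.2811.
\bibitem{levy} P.~L\'evy, Compos.~Math.~{\bf 7}, 283 (1939).
\bibitem{sparre} E.~Sparre Andersen, Math.~Scand.~{\bf 1}, 263 (1953); {\bf 2}, 195 (1954).
\bibitem{majumdar} S.~N.~Majumdar, Physica A {\bf 389}, 4299 (2010).
\bibitem{baxter} G.~Baxter, {\em On a generalization of the finite arcsine law}, Ann.~Math.~Statist.~{\bf 33}, 909 (1962).
\bibitem{hobby} C.~Hobby and R.~Pyke, Ann.~Math.~Statist.~{\bf 34}, 1233 (1963).
\bibitem{berger} Q.~Berger and L.~B\'ethencourt, arXiv:2304.09031.
\bibitem{lacroix} B.~Lacroix-A-Chez-Toine and F.~Mori, arXiv:2007.10969.
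\bibitem{kvz} Z.~Kabluchko, V.~Vysotsky, and D.~Zaporozhets, Geom.~Funct.~Anal.~{\bf 27}, 880 (2017).
\bibitem{tarasov} Z.~Kabluchko and A.~Tarasov, arXiv:2608.16752.
\bibitem{denoncourt} H.~Denoncourt, arXiv:1907.07172.
\bibitem{aldous} D.~Aldous, J.~Stat.~Phys.~{\bf 73}, 625 (1993).
\bibitem{legall} J.-F.~Le Gall, arXiv:math/0503263.
\bibitem{stanley} R.~P.~Stanley, {\em Enumerative combinatorics}, Vol.~2 (CUP, Cambridge, 1999), Sec.~5.6.
\bibitem{postnikov} A.~Postnikov, Int.~Math.~Res.~Not.~{\bf 2009}, 1026 (2009).
\bibitem{zermelo} E.~Zermelo, Math.~Z.~{\bf 29}, 436 (1929).
\bibitem{noether} G.~E.~Noether, Psychometrika {\bf 25}, 357 (1960).
\bibitem{brydges} D.~C.~Brydges and T.~Kennedy, J.~Stat.~Phys.~{\bf 48}, 19 (1987).
\bibitem{frisch} U.~Frisch and H.~Frisch, in {\em L\'evy flights and related topics in physics}, Lecture Notes in Physics Vol.~450 (Springer, Berlin, 1995), p.~262.
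\end{thebibliography}

\end{document}
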